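\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sg}{\operatorname{S}}

\begin{document}

\title[Moduli of curves over the integers]
{On the rationality of the moduli spaces of curves of genus four, five and six
over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_g$ be the moduli scheme of smooth curves of genus $g$. Although $M_g$ is
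defined over $\bbZ$, its birational geometry has mostly been studied over the
complex numbers. There $M_4$ and $M_6$ are rational by theorems of
N.~Shepherd-Barron, and $M_5$ is rational by a theorem of P.~Katsylo.

We prove that $M_4$, $M_5$ and $M_6$ are rational over $\bbZ$. That is, each has
an open subscheme which meets the fiber over every prime and is isomorphic to an
open subscheme of an affine space over $\bbZ$. Consequently these three moduli
spaces are rational over every field, including $\bbF_2$, $\bbF_3$ and $\bbF_5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M_g$ be the coarse moduli scheme over $\bbZ$ of smooth projective curves of
genus $g \geqslant 2$. The rationality problem for $M_g$, raised by F.~Severi in
1915, asks whether a general curve of genus $g$ can be described, in exactly one
way, by $3g-3$ independent parameters; see~\cite{verra} for its history. The
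question makes sense over any field, and over $\bbZ$ itself. Over the complex
numbers one has the following results.

\begin{thm} \label{thm.known}
{\rm (a)} $M_g$ is rational over $\bbC$ for $2 \leqslant g \leqslant 6$.

\smallskip
{\rm (b)} $M_g$ is stably rational over $\bbC$ for $2 \leqslant g \leqslant 10$.
\end{thm}

Part (a) is due to J.~Igusa~\cite{igusa} for $g = 2$, to
P.~Katsylo~\cite{katsylo3, katsylo5} for $g = 3, 5$, and to
N.~Shepherd-Barron~\cite{sb4, sb6} for $g = 4, 6$. Part (b) was proved by
J.~Koll\'ar and F.-O.~Schreyer~\cite{ks} for $g \leqslant 6$, and recently by
\'A.~D.~R\'ios Ortiz~\cite{ro} for $7 \leqslant g \leqslant 10$.

Igusa worked over $\bbZ$. For $g \geqslant 3$ the rationality proofs belong to
invariant theory in characteristic zero. D.~Loughran and G.~Sankaran~\cite{ls}
point out that few proofs of this kind keep track of the field of definition,
and we know of no treatment of the rationality of $M_4$, $M_5$ or $M_6$ in
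positive characteristic.

Let us call an open subscheme of a $\bbZ$-scheme \emph{$\bbZ$-dense} if it is
dense in every fiber. We say that a $\bbZ$-scheme is \emph{rational over $\bbZ$}
if some $\bbZ$-dense open subscheme of it is isomorphic to a $\bbZ$-dense open
subscheme of an affine space $\bbA^n_{\bbZ}$. We will prove the following.

\begin{thm} \label{thm.main}
For $g = 4$, $5$ and $6$, the scheme $M_g$ is rational over $\bbZ$. In
particular, the moduli space of curves of genus $4$, $5$ or $6$ over an
arbitrary field $F$ is rational over $F$.
\end{thm}

We add some comments on the statement and on the origin of the methods.

\smallskip
(1) The theorem provides a single family of curves over an open subscheme
$U \subset \bbA^{3g-3}_{\bbZ}$ which serves all fields at once. For every field
$F$, each curve of genus $g$ over $F$ whose moduli point avoids a fixed proper
closed subset is $F$-isomorphic to the fiber over exactly one point of $U(F)$.

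\smallskip
(2) Rationality over $\bbC$ implies rationality over $\overline{\bbF}_p$ for all
$p$ outside an unspecified finite set. It says nothing about a given prime, or
about $\bbF_p$. At small primes the usual tools do break down. The harmonic
representative of a quaternary cubic modulo a quadric involves division by $6$.
A net of quadrics is not a net of symmetric matrices in characteristic $2$.
Representations of $\Sg_5$ are not completely reducible in characteristics $2$,
$3$ and $5$.

\smallskip
(3) We claim no novelty over $\bbC$. In genus $6$ we use Shepherd-Barron's
model~\cite{sb6}, built on the quintic del Pezzo surface, and replace the
representation theory of $\Sg_5$ by restriction to the fifteen points where the
lines of this surface meet. In genus $4$ we use apolarity and Sylvester's
pentahedron, both classical; compare~\cite{sb4}. The division by $6$ is avoided
by inverting a $4 \times 4$ matrix. In genus $5$ we start, as
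in~\cite{katsylo5}, from nets of quadrics, and we use the kernel of an
alternating form of odd size. This device is known as the $2$-form trick;
see~\cite[Section 2.2]{boehning}. Throughout we use an integral version of the
no-name lemma of Bogomolov and Katsylo~\cite{bk}.

\smallskip
(4) We do not treat $g = 3$ or $g \geqslant 7$.

\smallskip
In Section~\ref{sect.plan} we construct a parameter space for each genus and
reduce Theorem~\ref{thm.main} to three lemmas. These are proved in
Sections~\ref{sect.slice}, \ref{sect.classify} and~\ref{sect.rational}.

\section{Preliminaries}
\label{sect.prel}

The letter $k$ always denotes an algebraically closed field of arbitrary
characteristic. If $W$ is a free $\bbZ$-module of finite rank, $\bbP(W)$ is the
projective space of lines in $W$, and $W_k = W \otimes k$.

\subsection{Birational geometry over the integers}

By a \emph{$\bbZ$-variety} we mean a smooth separated $\bbZ$-scheme of finite
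type all of whose fibers are geometrically integral (in particular, non-empty).
Let $X$ be a $\bbZ$-variety, and let $\eta_p$ be the generic point of its fiber
over the prime $p$. Then $\cO_{X, \eta_p}$ is a discrete valuation ring with
uniformizer $p$. An open subscheme of $X$ is $\bbZ$-dense if and only if it
contains every $\eta_p$. We write $X \sim Y$ if the $\bbZ$-varieties $X$ and $Y$
have isomorphic $\bbZ$-dense open subschemes.

\begin{lem} \label{lem.bundle}
Let $X$ be a $\bbZ$-variety.

\smallskip
{\rm (a)} Every vector bundle $E$ on $X$ is trivial on some $\bbZ$-dense open
subscheme.

\smallskip
{\rm (b)} Every surjection $E \to E'$ of vector bundles on $X$ splits on some
$\bbZ$-dense open subscheme.
\end{lem}

\begin{proof}
Let $K$ be the function field of $X$, and put
$R = \bigcap_p \cO_{X, \eta_p} \subset K$. An element of $K^*$ is a unit at all
but finitely many $\eta_p$, so it is the product of a rational number and a unit
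of $R$. Hence every ideal of $R$ is generated by its intersection with $\bbZ$,
and $R$ is a principal ideal domain with fraction field $K$.

\smallskip
(a) Let $E_R$ be the intersection of the stalks $E_{\eta_p}$ inside the generic
fiber $E_K$. A $K$-basis of $E_K$ is a basis of $E_{\eta_p}$ for all but finitely
many $p$. If $L$ is its $R$-span, then $NL \subset E_R \subset N^{-1}L$ for some
integer $N \geqslant 1$. Thus $E_R$ is free, of the same rank as $E$. For every
$s \in E_{\eta_p}$ there is an integer $m$ prime to $p$ with $ms \in E_R$.
Therefore a basis of $E_R$ is a basis of every $E_{\eta_p}$, and it trivializes
$E$ on an open set containing all the $\eta_p$.

\smallskip
(b) By (a) it is enough to lift a given $s' \in E'_R$ to $E_R$. The integers $m$
for which $ms'$ lifts form an ideal of $\bbZ$. Since $s'$ lifts to $E_{\eta_p}$,
this ideal contains an integer prime to $p$, for every $p$. So it contains $1$.
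\end{proof}

The next lemma spares us any discussion of separability.

\begin{lem} \label{lem.birational}
Let $\phi \colon X \to Y$ be a morphism of $\bbZ$-varieties. Suppose that
$\phi_k$ is dominant for every $k$, and that $\phi_{\bbC}$ is injective on a
dense open subset. Then $X \sim Y$.
\end{lem}

\begin{proof}
The map $\phi_{\bbC}$ is birational. Hence so is $\phi_{\bbQ}$, and $X$ and $Y$
have the same function field. By dominance, $\phi(\eta_p)$ is the generic point
of the fiber of $Y$ over $p$. So
$\cO_{Y, \phi(\eta_p)} \to \cO_{X, \eta_p}$ is a local inclusion of discrete
valuation rings with the same fraction field, and is therefore an isomorphism.
Thus the open set on which $\phi$ is a local isomorphism is $\bbZ$-dense. Since
$X$ is integral and separated, $\phi$ is an open immersion on this set.
\end{proof}

\subsection{Quotients}

Suppose a finite group $\Gamma$ acts on a $\bbZ$-variety $X$, and acts freely on
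some invariant $\bbZ$-dense affine open subscheme. We write $X/\Gamma$ for the
quotient of such a subscheme. It is a $\bbZ$-variety, well defined up to $\sim$.

\begin{lem} \label{lem.noname}
Let $W$ be an $\Sg_5$-lattice admitting an equivariant surjection
$\epsilon \colon W \to \bbZ^5$ onto the standard permutation lattice. Then
$\bbP(W)/\Sg_5$ is rational over $\bbZ$.
\end{lem}

\begin{proof}
Let $B \subset \bbA^5_{\bbZ}$ be the scheme of $5$-tuples with distinct entries
and sum $1$. The group $\Sg_5$ acts freely on $B$. The quotient $B/\Sg_5$ is the
scheme of separable polynomials of the form $T^5 - T^4 + c_2 T^3 + \dots + c_5$,
a $\bbZ$-dense affine open subscheme of $\bbA^4_{\bbZ}$.

The scheme $X = \epsilon^{-1}(B)$ is a $\bbZ$-dense affine open subscheme of
$\bbP(W)$. The map $X \to B$ is an equivariant torsor under the vector bundle
$B \times \ker(\epsilon)$. By \'etale descent, $X/\Sg_5 \to B/\Sg_5$ is a torsor
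under a vector bundle. This torsor is trivial because its base is affine. Now
apply Lemma~\ref{lem.bundle}(a).
\end{proof}

\begin{lem} \label{lem.quotient}
Let $G = \PGL_n$ act on a $\bbZ$-variety $Y$. Suppose that the action map
$G \times Y \to Y \times Y$ is proper, and that for every $k$ some point of
$Y(k)$ has trivial scheme-theoretic stabilizer. Then some invariant
$\bbZ$-dense open subscheme of $Y$ is a $G$-torsor over a $\bbZ$-variety.
\end{lem}

\begin{proof}
The stabilizer group scheme is affine and proper over $Y$, hence finite. By
Nakayama's lemma the locus $Y'$ where it is trivial is open. By assumption $Y'$
is $\bbZ$-dense. The quotient of a scheme by a free action of a flat group scheme
of finite presentation is an algebraic space, over which the scheme is a
torsor~\cite[Tag 06PH]{stacks}. The space $Y'/G$ is separated because the action
is proper. It is smooth and of finite type over $\bbZ$, with geometrically
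integral fibers, because $Y'$ is. In a separated Noetherian algebraic space,
every point of codimension at most $1$ has an open neighborhood which is a
scheme~\cite[Tag 0ADD]{stacks}. So the largest open subscheme of $Y'/G$ is
$\bbZ$-dense, and we take its preimage.
\end{proof}

\subsection{Curves without automorphisms}

Let $M_g^0 \subset M_g$ be the open subscheme of curves with no non-trivial
automorphisms. The following statement is standard; see~\cite{dm}
and~\cite[Section 10.6]{katz-sarnak}, and also~\cite{poonen} for the
non-emptiness of the fibers.

\begin{prop} \label{prop.moduli}
Let $g \geqslant 3$. The moduli stack of smooth curves of genus $g$ is smooth
over $\bbZ$, with geometrically irreducible fibers of dimension $3g-3$. The
scheme $M_g^0$ represents its open substack of curves without non-trivial
automorphisms, and is a $\bbZ$-variety. \qed
\end{prop}

In particular, for every field $F$ the variety $(M_g^0)_F$ is a dense open subset
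of the moduli space of curves over $F$. So both assertions of
Theorem~\ref{thm.main} follow once we know that $M_g^0$ is rational over $\bbZ$.

A smooth curve of bidegree $(3,3)$ on a smooth quadric in $\bbP^3_k$ is a
canonical curve of genus $4$, and lies on no other quadric. A smooth complete
intersection of three quadrics in $\bbP^4_k$ is a canonical curve of genus $5$,
and determines the net spanned by the three quadrics.
See~\cite[Section IV.5]{hartshorne}. Isomorphisms of canonical curves are induced
by projective transformations. Hence these two families have at least
$15 - 6 = 9$ and $36 - 24 = 12$ moduli, respectively. By
Proposition~\ref{prop.moduli} they contain the general curve of genus $4$ and of
genus $5$ over $k$.

\section{Proof of Theorem~\ref{thm.main}: the plan of the argument}
\label{sect.plan}

For each of the three genera we define a $\bbZ$-variety $X_g$ of relative
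dimension $3g-3$, a finite group $\Gamma_g$ acting on it, and a family of curves
over an open subscheme of $X_g$.

\medskip
{\bf Genus 4.} Let $V = \{ v \in \bbZ^5 \mid v_1 + \dots + v_5 = 0 \}$. We view
elements of $\Sym^m V$ as forms of degree $m$ on $\bbP^3 = \bbP(V^*)$. Let
$\ell_1, \dots, \ell_5 \in V^*$ be the coordinate functions, so that
$\sum \ell_i = 0$. Set
\[ X_4 = \bbP(\Sym^2 V), \qquad \Gamma_4 = \Sg_5 . \]

Let $q$ be a quadratic form which defines a smooth quadric $Q$ and vanishes at
none of the $\ell_i$. Define a linear functional on cubic forms by
\[ \Phi_q(f) = \sum_{i=1}^5 \frac{f(\ell_i)}{q(\ell_i)} . \]
For $v \in V$ we have $\Phi_q(qv) = \sum v_i = 0$. So $\Phi_q$ is a functional on
$H^0(Q, \cO(3))$. An identification $Q \simeq \bbP^1 \times \bbP^1$ gives
$H^0(Q, \cO(3)) = A \otimes B$, where $A$ and $B$ are the spaces of binary cubics
on the two factors. Thus $\Phi_q$ is a bilinear form on $A \times B$. If it is
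non-degenerate, its inverse is an element of $A \otimes B$, namely
$\sum a_i \otimes b_i$ for any pair of $\Phi_q$-dual bases $(a_i)$ and $(b_i)$.
Let $C_q \subset Q$ be the curve of bidegree $(3,3)$ cut out by this element.

The curve $C_q$ depends only on $Q$ and on the line spanned by $\Phi_q$, because
inversion commutes with
$\operatorname{Aut}(\bbP^1 \times \bbP^1) = (\PGL_2 \times \PGL_2) \rtimes \bbZ/2$.
A smooth quadric surface over any base is \'etale locally $\bbP^1 \times \bbP^1$.
So the curves $C_q$ form a flat family over the open subscheme of $X_4$ where the
above conditions hold.

\medskip
{\bf Genus 5.} We use differential forms in three variables $x_1, x_2, x_3$. Let
$\cZ_1$ and $\cZ_2$ be the lattices, of ranks $6$ and $10$, with bases
\begin{align*}
\cZ_1 : & \quad x_i \, dx_i, \quad d(x_i x_j) \ \ (i < j), \\
\cZ_2 : & \quad x_i^2 \, dx_i, \quad d(x_i^2 x_j) \ \ (i \neq j),
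          \quad d(x_1 x_2 x_3).
\end{align*}
Over any ring, these are bases of the modules of closed $1$-forms with linear and
with quadratic coefficients. This is checked one multidegree at a time:
\begin{itemize}
\item $a x_2 \, dx_1 + b x_1 \, dx_2$ is closed if and only if $a = b$;
\item $a x_1 x_2 \, dx_1 + b x_1^2 \, dx_2$ is closed if and only if $a = 2b$;
\item $a x_2 x_3 \, dx_1 + b x_1 x_3 \, dx_2 + c x_1 x_2 \, dx_3$ is closed if
and only if $a = b = c$.
\end{itemize}
In particular, $\GL_3$ acts on $\cZ_1$ and $\cZ_2$ by pull-back.

For $\omega = \sum Q_j \, dx_j \in \cZ_2$, put
$\partial_i \omega = \sum_j (\partial Q_j / \partial x_i) \, dx_j \in \cZ_1$, and
write $\partial \omega$ for the span of
$\partial_1 \omega, \partial_2 \omega, \partial_3 \omega$. Let $Y$ be the scheme
of pairs $([\omega], \Lambda)$, where
\begin{itemize}
\item $[\omega] \in \bbP(\cZ_2)$, the conics $Q_1, Q_2, Q_3$ have no common zero,
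and the three forms $\partial_i \omega$ are linearly independent;
\item $\Lambda$ is a hyperplane in $\cZ_1$ containing $\partial \omega$.
\end{itemize}
The group $\PGL_3$ acts on $Y$.

\begin{lem} \label{lem.slice}
{\rm (a)} $Y$ is a $\bbZ$-variety of relative dimension $11$, and is rational
over $\bbZ$.

\smallskip
{\rm (b)} There is a locally closed subscheme $\Sigma \subset Y$, itself a
$\bbZ$-variety, such that the action map $\PGL_3 \times \Sigma \to Y$ is an open
immersion.
\end{lem}

Fix such a $\Sigma$. By Lemma~\ref{lem.bundle} we may shrink $\Sigma$ and choose
forms $\omega(\sigma) \in \cZ_2$ and $\beta_1(\sigma), \beta_2(\sigma) \in \cZ_1$,
depending regularly on $\sigma \in \Sigma$, such that
\[ \sigma = \big( [\omega(\sigma)], \;
   \partial \omega(\sigma) \oplus
   \langle \beta_1(\sigma), \beta_2(\sigma) \rangle \big). \]
Take two more variables $y_1, y_2$, and let $\bbA^9$ be the space of triples
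$r = (r_1, r_2, r_3)$ of quadratic forms in them. Set
\[ X_5 = \Sigma \times \bbA^9, \qquad \Gamma_5 = \{ 1 \} . \]
For $(\sigma, r) \in X_5$, define quadratic forms $q_1, q_2, q_3$ in the five
variables $(x, y)$ by
\begin{equation} \label{e.normal-form}
\sum_{i} q_i \, dx_i = \omega(\sigma) + y_1 \beta_1(\sigma)
   + y_2 \beta_2(\sigma) + \sum_{i} r_i(y) \, dx_i .
\end{equation}
The curve attached to $(\sigma, r)$ is $\{ q_1 = q_2 = q_3 = 0 \} \subset \bbP^4$,
whenever this is a complete intersection.

\medskip
{\bf Genus 6.} Let $S = \overline{M}_{0,5}$, with its natural action of $\Sg_5$.
This is the quintic del Pezzo surface over $\bbZ$, obtained by blowing up the
four points of the standard frame in $\bbP^2_{\bbZ}$. Let $K$ be its canonical
class. On every fiber $h^0(-2K) = 16$ and the higher cohomology vanishes. So
$H^0(S, -2K)$ is an $\Sg_5$-lattice of rank $16$ whose formation commutes with
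base change. Set
\[ X_6 = \bbP(H^0(S, -2K)), \qquad \Gamma_6 = \Sg_5 . \]
The smooth members of this linear system are curves of genus $6$.

\medskip
In each case, let $X_g^0 \subset X_g$ be the open subscheme over which the curve
is defined, is smooth, and has no non-trivial automorphisms. The family of curves
gives a $\Gamma_g$-invariant morphism
\[ \phi \colon X_g^0 \longrightarrow M_g^0 . \]
We will establish the following for $g = 4$, $5$ and $6$.

\begin{lem} \label{lem.classify}
{\rm (a)} For every $k$, the variety $(X_g^0)_k$ is non-empty and $\phi_k$ is
dominant.

\smallskip
{\rm (b)} On a dense invariant open subset of $(X_g^0)_{\bbC}$, the fibers of
$\phi_{\bbC}$ are the $\Gamma_g$-orbits.
\end{lem}

\begin{lem} \label{lem.rational}
$X_g / \Gamma_g$ is rational over $\bbZ$.
\end{lem}

By Lemma~\ref{lem.classify}, $\phi$ induces a morphism from a $\bbZ$-dense open
subscheme of $X_g/\Gamma_g$ to $M_g^0$ which satisfies the hypotheses of
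Lemma~\ref{lem.birational}. Hence $M_g^0 \sim X_g/\Gamma_g$, and
Theorem~\ref{thm.main} follows from Lemma~\ref{lem.rational}.

\section{Proof of Lemma~\ref{lem.slice}}
\label{sect.slice}

In this section $\{ i, j, l \} = \{ 1, 2, 3 \}$. Given $k$, choose $t \in k$ with
$t \neq 0$ and $t^3 \neq -1$, and put
\[ \omega_t = \sum_i x_i^2 \, dx_i + t \, d(x_1 x_2 x_3). \]
Its coefficients are $Q_i = x_i^2 + t x_j x_l$, and
\begin{equation} \label{e.partials}
\partial_i \omega_t = 2 x_i \, dx_i + t \, d(x_j x_l).
\end{equation}

\smallskip
(a) The forms~\eqref{e.partials} are linearly independent. At a common zero of
the $Q_i$, either all coordinates vanish or none does, and in the second case the
product of the equations $x_i^2 = -t x_j x_l$ gives $t^3 = -1$. So the conditions
on $[\omega]$ in the definition of $Y$ define a $\bbZ$-dense open subscheme
$U \subset \bbP(\cZ_2) = \bbP^9_{\bbZ}$. The scheme $Y$ is the bundle of
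hyperplanes in the rank $3$ vector bundle $\cZ_1/\partial \omega$ on $U$. It is
rational over $\bbZ$ by Lemma~\ref{lem.bundle}(a).

\smallskip
(b) We verify the hypotheses of Lemma~\ref{lem.quotient} and then trivialize the
resulting torsor.

\smallskip
{\bf Step 1.} \emph{The actions of $\PGL_3$ on $U$ and on $Y$ are proper.}

Since $Y$ is separated and maps equivariantly to $U$, it is enough to treat $U$.
Let $\cO$ be a discrete valuation ring with uniformizer $\pi$, valuation $\nu$
and fraction field $L$. Let $\omega, \omega' \in \cZ_2 \otimes \cO$ represent
points of $U(\cO)$, and suppose that $u^* \omega = c \omega'$ with
$u \in \GL_3(L)$ and $c \in L^*$. By the valuative criterion we must show that
$u \in L^* \cdot \GL_3(\cO)$. By the Smith normal form we may assume that
$u = \operatorname{diag}(\pi^{a_1}, \pi^{a_2}, \pi^{a_3})$ with
$a_1 \leqslant a_2 \leqslant a_3$.

Let $\Res(\omega)$ be the resultant of the three coefficients $Q_i$ of $\omega$.
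Both $\Res(\omega)$ and $\Res(\omega')$ are units. The resultant of three ternary
quadrics is multiplied by $\det(u)^8$ under the substitution $u$, and by
$\det(u)^4$ when the quadrics are recombined by the transpose of $u$. Therefore
$\det(u)^{12} \Res(\omega) = c^{12} \Res(\omega')$, and
$\nu(c) = a_1 + a_2 + a_3$.

Give both $x_i$ and $dx_i$ weight $a_i$. Since $\omega'$ is integral, every term
of $\omega$ of weight less than $a_1 + a_2 + a_3$ vanishes modulo $\pi$. If
$a_1 < a_2$, this applies to the three terms $x_1^2 \, dx_i$, so the reductions
of the $Q_i$ all vanish at $(1:0:0)$. If $a_1 = a_2 < a_3$, the reductions of
$Q_1$ and $Q_2$ are divisible by $x_3$, and again the three conics have a common
zero. Both cases are excluded by the definition of $U$. Hence $u$ is a scalar.

\smallskip
{\bf Step 2.} \emph{For general $\Lambda$, the stabilizer of
$([\omega_t], \Lambda)$ has trivial Lie algebra.}

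Put $N = (\cZ_1)_k / \partial \omega_t$. By~\eqref{e.partials}, the classes of the
$x_i \, dx_i$ form a basis of $N$. The hyperplane $\Lambda$ is the kernel of a
functional on $N$, and we assume that this functional is non-zero on each of the
three basis vectors.

Let $\xi = \sum_{a,b} \xi_{ab} \, x_b \, \partial/\partial x_a$ be a linear
vector field whose Lie derivative preserves $k \omega_t$ and $\Lambda$. We must
show that the matrix $(\xi_{ab})$ is scalar. Since $\omega_t$ is closed, its Lie
derivative is $\sum \xi_{ab} \, d(x_b Q_a)$. The diagonal terms of this sum, and
$\omega_t$ itself, lie in the span of the $x_i^2 \, dx_i$ and $d(x_1 x_2 x_3)$.
For the other terms we have
\[ d(x_j Q_i) = d(x_i^2 x_j) + t \, d(x_j^2 x_l). \]
These six forms arise from the six remaining basis vectors of $\cZ_2$ by the
matrix $1 + tP$, where $P$ is a permutation matrix of order $3$. This matrix is
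invertible because $t^3 \neq -1$. Hence $\xi$ is diagonal.

The coefficient of $x_i^2 \, dx_i$ in the Lie derivative of $\omega_t$ is now
$3 \xi_{ii}$. If $\operatorname{char}(k) \neq 3$, it follows that $\xi$ is
scalar. If $\operatorname{char}(k) = 3$, we note that $\xi$ acts on $N$ by
$\operatorname{diag}(2\xi_{11}, 2\xi_{22}, 2\xi_{33})$. As it preserves
$\Lambda$, it is scalar in this case too.

\smallskip
{\bf Step 3.} \emph{For general $\Lambda$, the stabilizer of
$([\omega_t], \Lambda)$ in $\PGL_3(k)$ is trivial.}

The stabilizer of $[\omega_t]$ is finite by Step 1. So it suffices to show that a
matrix $u \in \GL_3(k)$ which fixes $[\omega_t]$ and acts on $N$ as a scalar $c$
is itself a scalar. Put $\tau = -1/t$; then $\tau^3 \neq 1$. For a linear form
$\lambda = \sum v_i x_i$, formula~\eqref{e.partials} shows that the class of
$\lambda \, d\lambda$ in $N$ is $\sum \psi_i(v) \, x_i \, dx_i$, where
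\[ \psi_i(v) = v_i^2 + 2 \tau v_j v_l . \]
Hence the transpose $w$ of $u$ satisfies $\psi_i(wv) = c \, \psi_i(v)$ for all
$i$ and $v$.

If $\operatorname{char}(k) = 2$, then $\psi_i(v) = v_i^2$, and $w$ is the scalar
$\sqrt{c}$. Otherwise let $G_i$ be the symmetric matrix of $\psi_i$. Then $w$
commutes with
\[ A = G_1^{-1} G_2 =
   \begin{pmatrix} 0 & 0 & \tau \\ 1 & 0 & 0 \\ 0 & \tau^{-1} & 0 \end{pmatrix}
   \quad \text{and} \quad
   B = G_1^{-1} G_3 =
   \begin{pmatrix} 0 & \tau & 0 \\ 0 & 0 & \tau^{-1} \\ 1 & 0 & 0 \end{pmatrix}. \]
We have $AB = \operatorname{diag}(\tau, \tau, \tau^{-2})$ and
$BA = \operatorname{diag}(\tau, \tau^{-2}, \tau)$, so $w$ is diagonal. A diagonal
matrix commuting with $A$ is scalar.

\smallskip
{\bf Step 4.} \emph{Construction of $\Sigma$.}

By Steps 1--3 and Lemma~\ref{lem.quotient}, some $\bbZ$-dense open subscheme
$Y' \subset Y$ is a $\PGL_3$-torsor over a $\bbZ$-variety $\overline{Y}$. The
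scalars in $\GL_3$ act with weight $3$ on the line bundle
$\langle \omega \rangle$ on $Y'$, with weight $2$ on the line bundle
$\cZ_1/\Lambda$, and with weight $1$ on $E = \langle x_1, x_2, x_3 \rangle$. So
the rank $3$ bundle
\[ E \otimes (\cZ_1/\Lambda) \otimes \langle \omega \rangle^{-1} \]
is $\PGL_3$-equivariant, and descends to $\overline{Y}$. By
Lemma~\ref{lem.bundle}(a) we may shrink $\overline{Y}$ so that the descended
bundle is trivial. A trivialization gives an equivariant morphism
$Y' \to \operatorname{Isom}(\bbP^2, \bbP(E)) \simeq \PGL_3$. Its fiber $\Sigma$
over the identity is isomorphic to $\overline{Y}$, and
$\PGL_3 \times \Sigma \simeq Y'$. \qed

\section{Proof of Lemma~\ref{lem.classify}}
\label{sect.classify}

Throughout this section we work over $k$.

\medskip
{\bf Genus 4.} We first show that the line spanned by $\Phi_q$ determines the set
of five points $[\ell_1], \dots, [\ell_5]$. This is the uniqueness of Sylvester's
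pentahedron, in a form valid in every characteristic.

For $v \in V_k$, consider the bilinear form $(u, w) \mapsto \Phi_q(uvw)$ on
$V_k$. It is the restriction of the diagonal form on $k^5$ with entries
$v_i / q(\ell_i)$. Let $s$ be the number of non-zero coordinates of $v$. If
$s \leqslant 4$, the restriction has rank $s$, because $V_k$ projects onto any
four coordinates. If $s = 5$, it has rank at least $3$. So the non-zero $v$ giving
rank at most $2$ are exactly the multiples of the ten vectors $e_i - e_j$,
$i < j$. A hyperplane $\sum c_i v_i = 0$ of $V_k$ contains $e_i - e_j$ if and
only if $c_i = c_j$. It contains six of the ten vectors if and only if four of
the $c_i$ are equal, that is, if and only if it is the kernel of some $\ell_i$.
This recovers the five points.

The points $[\ell_i]$ form a projective frame, so the stabilizer of their union
in $\PGL_4(k)$ is $\Sg_5$. We conclude:
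\begin{equation} \label{e.sylvester}
\text{if $\gamma \in \PGL_4(k)$ takes $[\Phi_q]$ to $[\Phi_{q'}]$, then
$\gamma \in \Sg_5$.}
\end{equation}

\smallskip
(a) Let $\mathcal{P}$ be the variety of pairs $(Q, [\Phi])$, where
$Q \subset \bbP^3$ is a smooth quadric and $[\Phi] \in \bbP(H^0(Q, \cO(3))^*)$.
It is irreducible of dimension $9 + 15 = 24$. By~\eqref{e.sylvester}, the map
\[ \PGL_4 \times (X_4)_k \dashrightarrow \mathcal{P}, \qquad
   (\gamma, [q]) \mapsto \gamma \cdot (\{ q = 0 \}, [\Phi_q]), \]
has finite fibers. Its source also has dimension $24$, so it is dominant.
Inversion identifies a dense open subset of $\mathcal{P}$ equivariantly with a
dense open subset of the variety of curves of bidegree $(3,3)$ on smooth
quadrics. Hence $\Phi_q$ is non-degenerate for general $q$, and the general curve
of genus $4$ is isomorphic to some $C_q$.

\smallskip
(b) An isomorphism $C_q \to C_{q'}$ of smooth curves is induced by some
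$\gamma \in \PGL_4(k)$. This $\gamma$ takes $[q]$ to $[q']$ and, inverting back,
$[\Phi_q]$ to $[\Phi_{q'}]$. So $\gamma \in \Sg_5$ by~\eqref{e.sylvester}.

\medskip
{\bf Genus 5.} Let $q = (q_1, q_2, q_3)$ be a triple of quadratic forms on $k^5$.
Such triples form a vector space of dimension $45$. Let
$b_i(v, w) = q_i(v + w) - q_i(v) - q_i(w)$, and define a bilinear form on
$(k^5)^3$ by
\[ \Omega_q(a, a') = \sum_{\rho \in \Sg_3} \operatorname{sgn}(\rho) \,
   b_{\rho(1)} \big( a_{\rho(2)}, a'_{\rho(3)} \big). \]
Since the $b_i$ are symmetric, $\Omega_q(a, a) = 0$. An alternating form on a
$15$-dimensional space has non-zero kernel. Here $a = (a_1, a_2, a_3)$ lies in
the kernel if and only if
\begin{equation} \label{e.kernel}
b_i(a_j, \, \cdot \,) = b_j(a_i, \, \cdot \,) \quad \text{for all $i, j$.}
\end{equation}
Suppose $(m, \gamma) \in \GL_3 \times \GL_5$ and
$q'_i = \sum_j m_{ij} \, q_j \circ \gamma$. Then
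\begin{equation} \label{e.transform}
a'_i = \sum_j m_{ij} \, \gamma^{-1} a_j
\end{equation}
defines an isomorphism $a \mapsto a'$ from $\ker \Omega_q$ to $\ker \Omega_{q'}$.

We claim that for general $q$ the kernel is a line, spanned by a triple of
linearly independent vectors. Let $I_s$ be the variety of pairs $(q, [a])$
satisfying~\eqref{e.kernel}, where the $3 \times 5$ matrix $a$ has rank $s$. The
classes $[a]$ of rank $s = 1, 2, 3$ form single orbits of $\GL_3 \times \GL_5$,
of dimensions $6$, $11$ and $14$. Let $e_1, \dots, e_5$ be the basis dual to
$x_1, x_2, x_3, y_1, y_2$.

\smallskip
\begin{itemize}
\item If $a = (e_1, 0, 0)$, then~\eqref{e.kernel} kills the coefficients in $q_2$
and $q_3$ of the four square-free monomials involving $x_1$. So
$\dim I_1 \leqslant 6 + 37 = 43$.

\smallskip
\item If $a = (e_1, e_2, 0)$, then~\eqref{e.kernel} kills the coefficients in
$q_3$ of the seven square-free monomials involving $x_1$ or $x_2$. The equation
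$b_1(e_2, \cdot) = b_2(e_1, \cdot)$ imposes five independent conditions on
$(q_1, q_2)$, in every characteristic. So $\dim I_2 \leqslant 11 + 33 = 44$.

\smallskip
\item If $a = (e_1, e_2, e_3)$, then~\eqref{e.kernel} says that
$\theta = \sum q_i \, dx_i$ is closed, with $y_1, y_2$ treated as constants.
Equivalently,
\begin{equation} \label{e.theta}
\theta = \omega + y_1 \beta_1 + y_2 \beta_2 + \sum_i r_i(y) \, dx_i
\end{equation}
with $\omega \in (\cZ_2)_k$ and $\beta_1, \beta_2 \in (\cZ_1)_k$. These $\theta$
form a vector space $W$ of dimension $10 + 12 + 9 = 31$. So $\dim I_3 = 45$.
\end{itemize}

\smallskip
\noindent
The union of the $I_s$ maps onto the $45$-dimensional space of triples, and its
fibers are the projective spaces $\bbP(\ker \Omega_q)$. The claim follows.

Thus a general triple can be moved into $W$ by $\GL_3 \times \GL_5$, and the
forms $\theta \in W$ with $\dim \ker \Omega_q = 1$ make up a dense open subset of
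$W$. By~\eqref{e.transform}, a pair $(m, \gamma)$ carrying one such form to
another must have the shape
\[ \gamma(x, y) = (ux + Ty, \; hy), \qquad m = c \cdot {}^t u, \]
where $u \in \GL_3$, $h \in \GL_2$, $c \in k^*$, and $T$ is a $3 \times 2$
matrix. Let $H$ be the group of all pairs of this shape. It acts on $W$ by
$\theta \mapsto c \, \gamma^* \theta$, where $dy_1$ and $dy_2$ are set to zero.
The elements with $\gamma = z \cdot \mathrm{id}$ and $c = z^{-3}$ act trivially.

To a form~\eqref{e.theta} we attach the pair
$([\omega], \, \partial \omega + \langle \beta_1, \beta_2 \rangle)$. The group
$H$ acts on this pair through the image of $u$ in $\PGL_3$. Let $W' \subset W$ be
the dense $H$-invariant open set where the pair is a point of
$\PGL_3 \cdot \Sigma \subset Y$. We assert that
\begin{equation} \label{e.section}
\text{each $H$-orbit in $W'$ contains exactly one form~\eqref{e.normal-form}.}
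\end{equation}
Indeed, by choosing $u$ we can move the pair to a point $\sigma \in \Sigma$. By
Lemma~\ref{lem.slice}(b), $\sigma$ is unique and $u$ is unique up to a scalar.
Modulo elements acting trivially, only the elements of $H$ with $u = 1$ now
remain. The condition $\omega = \omega(\sigma)$ determines $c$. The elements with
$u = 1$ and $c = 1$ fix $\omega$ and act by
\[ \beta_s \longmapsto \sum_{n=1}^2 h_{ns} \, \beta_n
   + \sum_{i=1}^3 T_{is} \, \partial_i \omega \qquad (s = 1, 2). \]
This action is simply transitive on the pairs which complete
$\partial_1 \omega, \partial_2 \omega, \partial_3 \omega$ to a basis of
$\Lambda$. So exactly one $(h, T)$ gives
$(\beta_1, \beta_2) = (\beta_1(\sigma), \beta_2(\sigma))$. This
proves~\eqref{e.section}.

\smallskip
(a) The general curve of genus $5$ is cut out by a general triple, hence by a
general element of $W$, hence by a form~\eqref{e.normal-form}.

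\smallskip
(b) By~\eqref{e.section}, every dense $H$-invariant open subset of $W$ meets the
family~\eqref{e.normal-form}. So $\dim \ker \Omega_q = 1$ on a dense open subset
of $(X_5^0)_k$. If two points of this subset give isomorphic curves, their
triples are equivalent under $\GL_3 \times \GL_5$, and therefore under $H$.
By~\eqref{e.section} the two points coincide.

\medskip
{\bf Genus 6.} Let $\pi_1, \dots, \pi_5 \colon S_k \to \overline{M}_{0,4} = \bbP^1$
be the forgetful maps. They are conic bundles, permuted by $\Sg_5$. The morphism
\[ \pi = (\pi_4, \pi_5) \colon S_k \longrightarrow \bbP^1 \times \bbP^1 \]
is the blow-up of $(0,0)$, $(1,1)$ and $(\infty, \infty)$. Since $-2K$ is very
ample, a general $C \in |-2K|$ is smooth and meets each line of $S_k$ in two
distinct points. Let $A_i = \pi_i^* \cO(1)|_C$, a line bundle of degree $4$.

We first check that $h^0(A_i^2) = 3$. By Riemann--Roch this amounts to
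$H^0(\omega_C \otimes A_i^{-2}) = 0$. Let $D$ be the class of a fiber of $\pi_i$.
Since $\omega_C = \cO_C(-K)$, there is an exact sequence
\[ 0 \to \cO(K - 2D) \to \cO(-K - 2D) \to \omega_C \otimes A_i^{-2} \to 0 . \]
The group $H^1(K - 2D)$ is dual to $H^1(2D) = H^1(\bbP^1, \cO(2)) = 0$. In a
suitable plane model, with line class $L$ and exceptional curves
$E_1, \dots, E_4$, we have $D = L - E_1$ and
$-K - 2D = L + E_1 - E_2 - E_3 - E_4$. The latter class is not effective, because
no three of the four blown-up points are collinear. So $h^0(A_i^2) = 3$. It
follows that $h^0(A_i) = 2$ as well.

\smallskip
(a) We show that $H^0(C, T_{S_k}|_C) = 0$. Let $v$ be a section. Then $d\pi(v)$
lies in $H^0(A_4^2) \oplus H^0(A_5^2)$. Both summands have dimension $3$, so
$d\pi(v)$ is the pull-back of a vector field $w = (w_4, w_5)$ on
$\bbP^1 \times \bbP^1$. At a point $z$ of an exceptional curve of $\pi$, the
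image of $d\pi$ is the tangent direction represented by $z$. As $C$ passes
through two distinct points of each exceptional curve, $w$ vanishes at all three
blown-up points. Hence $w_4$ and $w_5$ are vector fields on $\bbP^1$ with three
zeros. So $w = 0$, and $v = 0$ because $d\pi$ is generically injective along $C$.

The normal bundle sequence now shows that the Kodaira--Spencer map
$H^0(N_{C/S_k}) \to H^1(T_C)$ is injective. Both spaces have dimension $15$, and
the first is the tangent space of $|-2K|$ at $C$. So the map from $|-2K|$ to the
moduli stack is \'etale at $C$, and (a) follows from
Proposition~\ref{prop.moduli}.

\smallskip
(b) This is due to Shepherd-Barron~\cite{sb6}; we recall the argument. A general
complex curve of genus $6$ has exactly five pencils of degree $4$;
see~\cite[Chapter V]{acgh}. On $C$ these are the $|A_i|$, which are distinct
because any two of them map $C$ birationally onto its image. Let $C \to C'$ be an
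isomorphism between general members of $|-2K|$. After moving $C'$ by an element
of $\Sg_5$, we may assume that it respects $A_4$ and $A_5$. It is then induced by
an element of $\PGL_2 \times \PGL_2$ taking $\pi(C)$ to $\pi(C')$. The singular
points of both image curves are $(0,0)$, $(1,1)$ and $(\infty, \infty)$. So this
element is $(\gamma, \gamma)$, where $\gamma$ permutes $0$, $1$ and $\infty$. On
$\overline{M}_{0,5}$ it acts as a permutation of the first three markings. Thus
$C$ and $C'$ lie in the same $\Sg_5$-orbit. \qed

\section{Proof of Lemma~\ref{lem.rational}}
\label{sect.rational}

{\bf Genus 4.} The map $\Sym^2 V \to \bbZ^5$,
$q \mapsto (q(\ell_1), \dots, q(\ell_5))$, is $\Sg_5$-equivariant. It sends
$(e_1 - e_2)(e_1 - e_3)$ to $(1,0,0,0,0)$, so it is surjective. Now apply
Lemma~\ref{lem.noname}.

\medskip
{\bf Genus 5.} The group $\PGL_3$ is a $\bbZ$-dense open subscheme of
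$\bbP^8_{\bbZ}$. By Lemma~\ref{lem.slice},
\[ X_5 = \Sigma \times \bbA^9 \; \sim \; \Sigma \times \PGL_3 \times \bbA^1
   \; \sim \; Y \times \bbA^1 \; \sim \; \bbA^{12}_{\bbZ} . \]

\medskip
{\bf Genus 6.} The boundary $\Delta$ of $S = \overline{M}_{0,5}$ is a normal
crossings divisor consisting of ten lines, and $\Delta \in |-2K|$. Its nodes are
fifteen disjoint sections of $S$ over $\bbZ$, three on each line. They correspond
to the chains of three rational curves, with markings distributed as
$\{a, b\}, \{c\}, \{d, e\}$.

The restriction of $\cO(-K)$ to a node is a free $\bbZ$-module of rank one. Its
two generators have the same square, which is a canonical generator of the
restriction of $\cO(-2K)$. So restriction to the nodes is an equivariant map
\[ H^0(S, -2K) \longrightarrow \bbZ^{15} \]
to the permutation lattice on the set of nodes.

To see that this map is surjective, it is enough to work over each $k$. A section
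of $\cO(-2K)$ on $\Delta_k$ extends to $S_k$, because
$H^1(-2K - \Delta_k) = H^1(\cO_{S_k}) = 0$. On each line, $-2K$ has degree $2$,
so there is a unique section with prescribed values at the three nodes. These
sections glue to a section on $\Delta_k$. This proves surjectivity.

Sending a node to its middle marking $c$ gives an equivariant surjection
$\bbZ^{15} \to \bbZ^5$. So Lemma~\ref{lem.noname} applies to $H^0(S, -2K)$.

\smallskip
Lemma~\ref{lem.rational} is now proved in all three cases, and with it
Theorem~\ref{thm.main}. \qed

\end{document}
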